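\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rema}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\refl}{\operatorname{refl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Leaving the Enchanted Forest:\\ Escape of Light from Convex Mirrors in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A point source of light is placed among finitely many pairwise disjoint circular mirrors. Pach asked whether some ray must escape to infinity. We give an affirmative answer in every dimension $d\geq2$ and for all convex mirrors with $C^{2,\alpha}$ boundary of positive curvature. From every source almost every ray escapes, and the proportion of rays that are reflected at least $n$ times decays exponentially in $n$, uniformly in the source. Neither a no-eclipse condition nor a bound on the complexity of the singularities is assumed. The main step is a renewal inequality for a weighted count of itineraries, which converts a statement about almost all trajectories into one about every single source.
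\end{abstract}

\section{Introduction}

Illumination problems ask where light can travel in the presence of mirrors. One of them, due to J.~Pach and known as the enchanted forest problem, reads as follows. Given finitely many pairwise disjoint circular mirrors and a light source outside them, does some ray always escape to infinity? The question appears in Urrutia's collection of open problems \cite{Urrutia}. We refer to \cite{MSZ,OP} for its companion with straight mirrors.

We consider the problem in $\R^d$, $d\geq2$, and for mirrors of general shape. Fix $0<\alpha\leq1$. A \emph{forest} is a finite family $K_1,\ldots,K_N$ of pairwise disjoint compact convex bodies, the \emph{mirrors}, whose boundaries are of class $C^{2,\alpha}$ and have positive definite second fundamental form. A ray travels along straight lines and is reflected specularly by the mirrors. A tangential contact does not deflect it and is not counted as a reflection. For a \emph{source} $o\notin\bigcup_iK_i$ and a direction $v\in\Sp$, let
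\[
\refl(o,v)\in\{0,1,\ldots,\infty\}
\]
be the number of reflections of the ray emitted from $o$ in direction $v$. The ray escapes to infinity if and only if this number is finite. We write $\sigma$ for the surface measure on $\Sp$.

Noakes and Stoyanov \cite[Proposition 2.4]{NS} deduced from the ergodicity of dispersing billiards that the trapped trajectories form a null set in phase space. This concerns almost every source. The rays from one given source form a null set, so that Pach's problem requires control of an individual wave front. Such control has been available in the following situations.
\begin{itemize}
\item If no mirror meets the convex hull of two others (the no-eclipse condition), trapped trajectories stay away from tangencies and the theory of smooth hyperbolic systems applies, see \cite{BR,LM}. This excludes dense forests.
\item For $d=2$ and $C^3$ mirrors, wave fronts are controlled by the growth lemma \cite{CM}. Demers and Liverani \cite{DL} treat planar scattering without the no-eclipse condition for obstacles arranged in a suitable box. We expect that the planar case of Pach's problem can also be extracted from this theory.
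\item For $d\geq3$, B\'alint and T\'oth \cite{BT08} proved a growth lemma under a hypothesis on the complexity of the singularities, which does not always hold \cite{BT12}. Very recently Canestrari, Chen and Liverani \cite{CCL} removed the hypothesis for periodic tables with finite horizon and spherical scatterers in dimension three, and obtained exponential mixing for them.
\end{itemize}
We know of no unconditional result of this type for $d\geq4$, even for balls. Our main result covers all forests.

\begin{theorem}\label{thm:Main}
Let $d\geq2$ and let $K_1,\ldots,K_N$ be a forest in $\R^d$.
\begin{itemize}
\item[(a)] For every source $o$, the ray from $o$ in direction $v$ escapes to infinity for $\sigma$-almost every $v\in\Sp$.
\item[(b)] There are constants $C<\infty$ and $0<\rho<1$, depending only on the forest, such that for every source $o$ and every $n\geq0$,
\[
\sigma(\{v\in\Sp:\refl(o,v)\geq n\})\leq C\rho^n.
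\]
\end{itemize}
\end{theorem}

The proof does not use a growth lemma. To each itinerary of length $n$ we attach the largest intensity with which light can travel along it, and we let $Z_n$ be the sum of these weights. This sum dominates the amount of surviving light for all sources at once, and it is submultiplicative up to a constant. We split it into two parts. A trajectory without very shallow reflections near its ends can be thickened to a tube, provided that mirrors which it narrowly misses are treated as transparent. These tubes turn out to be pairwise disjoint and to concentrate near the trapped set, so their total weight tends to zero. Every other trajectory can be cut at a shallow reflection, which gains a small factor. The resulting renewal inequality is compatible with submultiplicativity only if $Z_n$ decays exponentially.

This argument needs to know that the trapped set is null. For $d\geq3$ the proofs of ergodicity in \cite{BBT,BCST02,SC} require algebraic scatterers or a complexity hypothesis. We therefore include a direct proof of the statement of Noakes and Stoyanov in the generality used here.

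Several ingredients have a history. For Axiom~A systems, the passage from a null basin to negative pressure is due to Bowen and Ruelle \cite{BR}, and sums similar to $Z_n$ are studied for planar Sinai billiards in \cite{BD}. Shortest polygons which may pass through convex obstacles go back to Burago, Ferleger and Kononenko \cite{BFK}, see also \cite{FKM}. Our determinant identity is of the type of Hill's formula \cite{BoT}. Joining the past of one trajectory to the future of another is a form of Hopf's argument, and the count of the points where this fails is modelled on Sinai and Chernov \cite{SC}.

Section \ref{sec:Background} fixes the notation for lines and for the billiard map. Section \ref{sec:Chains} contains the estimates for trajectories with a prescribed itinerary. In Section \ref{sec:Trapped} we show that the trapped set is null, and in Section \ref{sec:Escape} we prove Theorem \ref{thm:Main}.

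\section{Background material}\label{sec:Background}

\subsection{Mirrors and lines}

Let $B(r)$ be the closed ball of radius $r$ about the origin. We may assume that $N\geq2$ and that all mirrors lie in $B(1)$. Let $2\tau$ be the smallest distance between two mirrors, so that $\tau<1$. The letters $c,C$ denote positive constants which depend only on the forest and may change from line to line.

Write $\nu(q)$ for the outer unit normal and $\mathrm{II}_q$ for the second fundamental form at $q\in\partial K_i$. By Blaschke's rolling theorems \cite[Section 3.2]{Schneider} there are $r_0,\kappa>0$ such that every $q\in\partial K_i$ belongs to a ball of radius $r_0$ contained in $K_i$, and
\begin{equation}\label{eq:Convex}
\la\nu(q),q-q'\ra\geq\kappa|q-q'|^2\qquad\text{for all }q'\in K_i.
\end{equation}

All lines are oriented, and we only consider lines meeting $B(1)$. If $\ell,\ell'$ pass through $q,q'$ with directions $v,v'$, put
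\[
\dist(\ell,\ell'):=|v-v'|+|q\wedge v-q'\wedge v'|.
\]
We also fix a Riemannian metric on the $(2d-2)$-dimensional manifold of lines. On the compact set under consideration its distance is comparable to $\dist$. The invariant measure on lines is $\mu(\dint\ell)=\dint p\,\sigma(\dint v)$, where $\ell=p+\R v$ with $p\in v^\perp$. Let $h_j(\ell)$ be the minimum along $\ell$ of the signed distance to $\partial K_j$, taken negative inside $K_j$. Thus $h_j(\ell)<0$ if and only if $\ell$ meets the interior of $K_j$. For $i\neq j$ we fix a hyperplane $\Sigma_{ij}$ which separates $K_i$ from $K_j$ and has distance at least $\tau$ from both.

\begin{lemma}\label{lem:Lines}
\begin{itemize}
\item[(a)] $|h_j(\ell)-h_j(\ell')|\leq5\dist(\ell,\ell')$.
\item[(b)] $\mu(\{\ell:|h_j(\ell)|\leq\eta\})\leq C\eta$ for all $\eta>0$.
\item[(c)] If $\ell$ has direction $v$ and meets $\partial K_j$ at $q$, then $c\lambda^2\leq-h_j(\ell)\leq\lambda$ for $\lambda:=2|\la v,\nu(q)\ra|$.
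\item[(d)] Suppose that $\ell,\ell'$ both meet $K_i$ and $K_j$, $i\neq j$. Their intersection points with $\Sigma_{ij}$ are at distance at most $C\dist(\ell,\ell')$. If $\dist(\ell,\ell')<\tau$, they meet the two mirrors in the same order.
\end{itemize}
\end{lemma}
\begin{proof}
A point $x\in\ell\cap B(5)$ has distance $|x\wedge v'-q'\wedge v'|\leq5\dist(\ell,\ell')$ from $\ell'$. This gives (a), since the minimum defining $h_j$ is attained in $B(3)$. It also gives (d): if $e$ is the unit normal of $\Sigma_{ij}$ pointing towards $K_j$, then $\la e,v\ra\geq\tau$ or $\la e,v\ra\leq-\tau$ according to the order in which $\ell$ meets the mirrors.

In (b) we may assume $\eta<r_0$. Dilate $K_j$ by the factors $1\pm\eta/r_0$ about the centre of an inscribed ball of radius $r_0$. The lines in question meet the larger body and miss the interior of the smaller one. The measure of the lines meeting a convex body is homogeneous of degree $d-1$, and (b) follows.

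In (c), all points of $\ell\cap K_j$ are within distance $\lambda$ of the tangent hyperplane at $q$. On the other hand, $\ell$ passes at distance $r_0\sqrt{1-\lambda^2/4}$ from the centre of the inscribed ball at $q$.
\end{proof}

\subsection{Jacobi fields}

Let $M_j:=\{\ell:h_j(\ell)<0\}$, a connected open set. Reflecting a line at the point where it enters $K_j$ defines a $C^1$ diffeomorphism $R_j:M_j\to M_j$. We recall its linearization, see \cite{BCST03}.

Consider a polygon, parametrized by arc length $t$, which is reflected transversally at the points $q_k\in\partial K_{i_k}$ at times $t_k$. It is irrelevant here whether its edges meet other mirrors. Its directions satisfy $v_k-v_{k-1}=\lambda_k\nu(q_k)$ with $\lambda_k=2\la v_k,\nu(q_k)\ra\in(0,2]$. We identify the spaces $v_k^\perp$ with each other by the reflections in the tangent hyperplanes. A tangent vector to the space of lines, transported by the maps $R_{i_k}$, is described by the normal displacement $J(t)\in\R^{d-1}$ of the polygon. This \emph{Jacobi field} is continuous and affine on each edge. Differentiating the reflection law gives
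\begin{equation}\label{eq:Jacobi}
J'(t_k+)-J'(t_k-)=\Theta_kJ(t_k),\qquad\la\Theta_kA_kx,A_ky\ra=\lambda_k\mathrm{II}_{q_k}(x,y),
\end{equation}
where $A_k$ is the orthogonal projection from the tangent space at $q_k$ to $v_k^\perp$. The singular values of $A_k$ are $1,\ldots,1,\lambda_k/2$. Hence the symmetric matrix $\Theta_k$ satisfies
\begin{equation}\label{eq:Theta}
\Theta_k\geq c\lambda_kI\qquad\text{and}\qquad c/\lambda_k\leq\|\Theta_k\|\leq C/\lambda_k.
\end{equation}
The Wronskian $\omega(J,\tilde J):=\la J,\tilde J'\ra-\la J',\tilde J\ra$ does not depend on $t$. It is the symplectic form on the space of lines, and its volume form is a multiple of $\mu$. Thus $R_j$ preserves $\omega$ and $\mu$.

\begin{lemma}\label{lem:Jacobi}
Let $J\neq0$ be a Jacobi field along a polygon with infinitely many reflections in both directions. Then $|J(t)|\to\infty$ as $t\to+\infty$ or as $t\to-\infty$. Moreover, $J$ has at most one zero, and if it has one, then $|J(t)|\to\infty$ in both directions.
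\end{lemma}
\begin{proof}
The function $Q=\la J,J'\ra=\frac12(|J|^2)'$ has derivative $|J'|^2$ on the edges and non-negative jumps, so it is non-decreasing. It is not constant on any half-line, since $J'=0$ on two consecutive edges forces $J=0$ by \eqref{eq:Jacobi}. Hence $|J|\to\infty$ at $+\infty$ if $Q\geq0$ somewhere, and at $-\infty$ if $Q\leq0$ somewhere. Between two zeros of $J$ we would have $Q=0$, hence $J'=0$ and $J=0$.
\end{proof}

\subsection{The billiard map}

Let $M$ be the disjoint union of the $M_i$. We regard $x=(i,\ell)\in M$ as the ray leaving $K_i$ along $\ell$. If $K_j$ is the first mirror after $K_i$ whose interior meets $\ell$, put $F(x):=(j,R_j\ell)$. If there is no such mirror, $F(x)$ is undefined. The map $F$ is injective and preserves $\mu$. Let $T^+$ and $T^-$ be the sets on which all positive, respectively negative, iterates are defined. The \emph{trapped set} is $T:=T^+\cap T^-$. Let $T_n$ be the set on which both $F^n$ and $F^{-n}$ are defined.

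\begin{lemma}\label{lem:Soft}
\begin{itemize}
\item[(a)] $\mu(T^\pm\setminus T)=0$. For almost every $a\notin B(1)$ we have $\refl(a,v)<\infty$ for almost every $v$.
\item[(b)] If $x_n\in T_n$ and $x_n\to x\in M$, then $x\in T$. In particular, $T$ is closed in $M$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $E$ be the set of points of $T^+$ without a preimage. The sets $F^kE$, $k\geq0$, are disjoint and have equal measure, and $\mu(M)<\infty$. So $E$ and $T^+\setminus T=\bigcup_kF^kE$ are null. The case of $T^-$ is symmetric. If $a\notin B(1)$ and $\refl(a,v)=\infty$, then the ray is in $E$ after its first reflection. Fubini's theorem gives the second claim.

(b) Along a subsequence, the $k$-th reflection point of $x_n$ converges for every $k\in\mathbb Z$. The limit polygon has edges of length at least $2\tau$, avoids the interiors of the mirrors, and at each vertex is either reflected or tangent. It is therefore the trajectory of $x$, and it stays in $B(1)$.
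\end{proof}

\section{Chains with a prescribed itinerary}\label{sec:Chains}

A \emph{word} of length $n$ is a sequence $w=(i_1,\ldots,i_n)$ with $i_k\neq i_{k+1}$. Let $a\notin K_{i_1}$ and $b\notin K_{i_n}$. For a polygon $\gamma=(q_0,\ldots,q_{n+1})$ with $q_0=a$, $q_{n+1}=b$ and $q_k\in K_{i_k}$, denote by $\tau_k$, $v_k$ and $\ell_k$ the length, the direction and the line of the edge $[q_k,q_{k+1}]$. We call $\gamma$ a \emph{chain} if
\[
v_k-v_{k-1}=\lambda_k\nu(q_k),\qquad\lambda_k\geq0,\qquad1\leq k\leq n,
\]
where $\lambda_k$ and the right-hand side are zero if $q_k$ is an interior point of $K_{i_k}$. These are the first order conditions for minimal length on $K_{i_1}\times\cdots\times K_{i_n}$. Hence a chain exists for all $w,a,b$. A chain is called
\begin{itemize}
\item \emph{proper} if all $\lambda_k$ are positive, in which case $\ell_k=R_{i_k}\ell_{k-1}$;
\item \emph{physical} if it is proper and its inner edges $[q_k,q_{k+1}]$, $1\leq k<n$, meet the interior of no mirror;
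\item \emph{standard} if $a,b\in B(5)$ have distance at least $\tau$ from $K_{i_1}$ and $K_{i_n}$, respectively.
\end{itemize}
For $n=0$ a chain is a segment. It is always physical, and it is standard if it lies in $B(5)$ and has length at least $\tau$. Each of the three properties passes to both pieces when a chain is cut at a vertex.

\subsection{Dependence on the endpoints}

We start with a known observation, compare \cite[Lemma 4.1]{BCST03}. Fix an integer $m_0>1+2/\tau$ and call an index $k$ \emph{strong} if $\lambda_k\geq1/(2m_0)$. Then among any $m_0$ consecutive indices of a chain one is strong. Otherwise the $m_0-1$ edges between the corresponding vertices would have directions within $1/2$ of the first one, and the chain would advance by $(m_0-1)\tau>2$ inside $B(1)$.

Let $\gamma,\gamma'$ be chains with the same word, and write $\Delta q_k=q_k-q_k'$, $\Delta v_k=v_k-v_k'$ and so on. A direct computation and \eqref{eq:Convex} give
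\begin{equation}\label{eq:Monotone}
\begin{split}
\la\Delta q_{k+1},\Delta v_k\ra-\la\Delta q_k,\Delta v_k\ra&=\tfrac12(\tau_k+\tau_k')|\Delta v_k|^2,\\
\la\Delta q_k,\Delta v_k\ra-\la\Delta q_k,\Delta v_{k-1}\ra&\geq\kappa(\lambda_k+\lambda_k')|\Delta q_k|^2.
\end{split}
\end{equation}
Summation shows that
\begin{equation}\label{eq:Ends}
\la\Delta b,\Delta v_n\ra\geq\la\Delta a,\Delta v_0\ra.
\end{equation}
It also shows that a proper chain is the only chain with its word and its endpoints.

\begin{lemma}\label{lem:Contraction}
There is $\theta\in(0,1)$ such that any two standard chains with the same word of length $n\geq1$ satisfy, with $s_k:=\theta^k|\Delta a|+\theta^{n-k}|\Delta b|$,
\[
\dist(\ell_k,\ell_k')\leq Cs_k\quad(0\leq k\leq n),\qquad|\Delta\lambda_k|+\lambda_k|\Delta q_k|\leq Cs_k\quad(1\leq k\leq n).
\]
If $\Delta b=0$, then in addition
\begin{equation}\label{eq:Coercive}
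\dist(\ell_0,\ell_0')^2\leq-C\la\Delta a,\Delta v_0\ra.
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $\Delta b=0$, and put
\[
E_k:=\sum_{j=k}^n|\Delta v_j|^2+\sum_{j=k+1}^n\lambda_j|\Delta q_j|^2,
\]
with $E_k=0$ for $k>n$. By \eqref{eq:Monotone},
\begin{equation}\label{eq:Energy}
E_k\leq-C\la\Delta q_k,\Delta v_k\ra,\qquad0\leq k\leq n.
\end{equation}
For $k=0$ this gives $E_0\leq C|\Delta a|^2$. For a strong index $j$ it gives
\[
E_{j+1}\leq E_j\leq C(\lambda_j|\Delta q_j|^2+|\Delta v_j|^2)\leq C(E_{j-1}-E_{j+1}),
\]
that is, $E_{j+1}\leq\frac C{1+C}E_{j-1}$. As strong indices have bounded gaps, $E_k\leq C\theta^{2k}E_0$ for some $\theta<1$. Consequently $|\Delta v_k|$, $\lambda_k|\Delta q_k|$ and $|\Delta\lambda_k|\leq|\Delta v_k|+|\Delta v_{k-1}|$ are all at most $C\theta^k\sqrt{E_0}$.

The moments $\pi_k:=q_k\wedge v_k=q_{k+1}\wedge v_k$ satisfy $\pi_k-\pi_{k-1}=q_k\wedge(v_k-v_{k-1})$. Thus
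\[
|\Delta\pi_k-\Delta\pi_{k-1}|\leq\lambda_k|\Delta q_k|+|\Delta v_k|+|\Delta v_{k-1}|,\qquad\Delta\pi_n=b\wedge\Delta v_n.
\]
Summing backwards from $n$ yields $\dist(\ell_k,\ell_k')\leq C\theta^k\sqrt{E_0}$. Together with \eqref{eq:Energy} for $k=0$, this proves all claims when $\Delta b=0$.

The case $\Delta a=0$ follows by reversing the chains. In general we compare both chains with a chain $\gamma''$ from $a'$ to $b$ and use
\[
\lambda_k|q_k-q_k'|\leq\lambda_k|q_k-q_k''|+\lambda_k''|q_k''-q_k'|+2|\lambda_k-\lambda_k''|.\qedhere
\]
\end{proof}

\subsection{The divergence of a chain}

Let $\gamma$ be a proper chain, and let $Y$ be the matrix Jacobi field with $Y=0$ and $Y'=I$ at $a$. Write $Y_k$ for its value at $q_k$. The \emph{divergence} of $\gamma$ is $D(\gamma):=\det Y_{n+1}$, also denoted by $D_w(a,b)$. Consider the positive definite quadratic form
\[
H(J):=\sum_{k=0}^n\frac{|J_{k+1}-J_k|^2}{\tau_k}+\sum_{k=1}^n\la\Theta_kJ_k,J_k\ra,\qquad J_1,\ldots,J_n\in\R^{d-1},\quad J_0=J_{n+1}=0.
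\]
By \eqref{eq:Jacobi} and induction, the pivots in the block Gaussian elimination of $H$ are $\tau_k^{-1}Y_{k+1}Y_k^{-1}$. Since $Y_1=\tau_0I$, it follows that
\begin{equation}\label{eq:Hill}
D(\gamma)=\det H\cdot\prod_{k=0}^n\tau_k^{d-1}>0.
\end{equation}
If $\gamma$ is standard, then $\tau\leq\tau_k\leq10$. Each index is at most $m_0$ steps away from a strong index or from $n+1$. Hence \eqref{eq:Theta} and the triangle inequality give, for standard $\gamma$,
\begin{equation}\label{eq:HLower}
H(J)\geq c\sum_{k=1}^n|J_k|^2.
\end{equation}

Fix $a$ and $w$. A proper chain is determined by $(v_0,\tau_n)$, and these pairs range over an open set. The $C^1$ map $(v_0,\tau_n)\mapsto b$ has Jacobian $D$, and it is injective by uniqueness of proper chains. This has two consequences. If $V$ is a Borel set of initial directions of proper chains, then
\begin{equation}\label{eq:CV1}
\sigma(V)=\int_E\frac{\dint b}{D_w(a,b)},\qquad E:=\{q_n+tv_n:v_0\in V,\ 3\leq t\leq4\}.
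\end{equation}
Note that $2\leq|b|\leq5$ on this set $E$. If $E\subset B(5)$ is any Borel set of endpoints of proper chains and $n\geq1$, then $\tau_n\leq6$ and so
\begin{equation}\label{eq:CV2}
\int_E\frac{\dint b}{D_w(a,b)}\leq6\,\sigma(\{v_0:b\in E\}).
\end{equation}

The next lemma describes what happens when a chain is cut.

\begin{lemma}\label{lem:Cut}
Let $\gamma$ be a proper chain, $1\leq k\leq n$, $\gamma^-:=(q_0,\ldots,q_k)$ and $\gamma^+:=(q_k,\ldots,q_{n+1})$.
\begin{itemize}
\item[(a)] If $k=1$, then $D(\gamma)\geq D(\gamma^+)$.
\item[(b)] If $\gamma$ is standard, then $\displaystyle\frac c{\lambda_k}\leq\frac{D(\gamma)}{D(\gamma^-)D(\gamma^+)}\leq\frac C{\lambda_k^{d-1}}$.
\end{itemize}
\end{lemma}
\begin{proof}
On $\{J_k=0\}$ the form $H$ is the direct sum of the forms of $\gamma^-$ and $\gamma^+$. By \eqref{eq:Hill}, $D(\gamma)=D(\gamma^-)D(\gamma^+)\det S$, where the Schur complement $S$ is given by $\la Sx,x\ra=\min\{H(J):J_k=x\}$. For $k=1$ we have $S\geq\tau_0^{-1}I$ and $D(\gamma^-)=\tau_0^{d-1}$, which proves (a). If $\gamma$ is standard, then $\Theta_k\leq S\leq\Theta_k+2\tau^{-1}I$, and $S\geq cI$ by \eqref{eq:HLower}. So (b) follows from \eqref{eq:Theta}.
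\end{proof}

We also need to compare the divergences of two chains.

\begin{lemma}\label{lem:Distortion}
Let $\gamma,\gamma'$ be proper standard chains with the same word of length $n\geq1$, and suppose that $\lambda_k'\geq\lambda_k/2$ for all $k$. With $\eta_k:=\max\{|\Delta q_{k-1}|,|\Delta q_k|,|\Delta q_{k+1}|\}$,
\[
D(\gamma')\leq D(\gamma)\exp\Big(C\sum_{k=1}^n\frac{\eta_k^\alpha}{\lambda_k^2}\Big).
\]
\end{lemma}
\begin{proof}
Let $P_k$ and $\Pi_k$ be the orthogonal projections of $\R^d$ onto $v_k^\perp$ and $\nu(q_k)^\perp$. For $x_1,\ldots,x_n\in\R^d$ put $y_k:=\Pi_kx_k$, $y_0=y_{n+1}:=0$ and
\[
\hat H(x):=\sum_{k=0}^n\frac{|P_k(y_{k+1}-y_k)|^2}{\tau_k}+\sum_{k=1}^n\big(\lambda_k\mathrm{II}_{q_k}(y_k,y_k)+\la x_k,\nu(q_k)\ra^2\big).
\]
Then $\hat H(x)=H(A_1y_1,\ldots,A_ny_n)+\sum_k\la x_k,\nu(q_k)\ra^2$. Using \eqref{eq:HLower} we obtain
\[
\det\hat H=\det H\cdot\prod_{k=1}^n(\lambda_k/2)^2,\qquad\hat H(x)\geq c\sum_{k=1}^n\lambda_k^2|x_k|^2.
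\]
Since all edges have length at least $\tau$, each term of $\hat H$ has coefficients which are $\alpha$-H\"older functions of the adjacent vertices. Hence $\hat H'\leq\hat H+G$ with $G(x):=C\sum_k\eta_k^\alpha|x_k|^2$, and
\[
\frac{\det\hat H'}{\det\hat H}\leq\det(I+\hat H^{-1}G)\leq\exp\operatorname{tr}(\hat H^{-1}G)\leq\exp\Big(C\sum_{k=1}^n\frac{\eta_k^\alpha}{\lambda_k^2}\Big).
\]
Finally, $\prod_k\tau_k'/\tau_k\leq\exp(C\sum_k\eta_k)$ and $\lambda_k/\lambda_k'\leq1+C\eta_k/\lambda_k$. As $\eta_k\leq10$ and $\lambda_k\leq2$, the claim follows from \eqref{eq:Hill}.
\end{proof}

\section{Measure of the trapped set}\label{sec:Trapped}

The aim of this section is the following statement.

\begin{prop}\label{prop:Null}
$\mu(T)=0$.
\end{prop}

We first show that $T$ has finite perimeter, and then that this perimeter vanishes.

\subsection{Joining a past to a future}

Let $L\geq10$ be a constant, to be fixed in the next proof. Call $x\in M$ \emph{$\eps$-regular} if, whenever $F^kx=(i,\ell)$ is defined for some $k\in\mathbb Z$,
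\[
|h_j(\ell)|>L\eps\theta^{|k|}\quad\text{and}\quad|h_j(R_i^{-1}\ell)|>L\eps\theta^{|k|}\qquad\text{for all }j.
\]
By Lemma \ref{lem:Lines}(b) and the invariance of $\mu$,
\begin{equation}\label{eq:Irregular}
\mu(\{x\in M:x\text{ is not $\eps$-regular}\})\leq CL\eps.
\end{equation}

\begin{lemma}\label{lem:Join}
The constant $L$ can be chosen such that the following holds for all small $\eps$. If $U\subset M_i$ is a Borel set of $\eps$-regular points of diameter at most $\eps$, then $\mu(U\cap T)=0$ or $\mu(U\setminus T)=0$.
\end{lemma}
\begin{proof}
Suppose that both measures are positive. By Lemma \ref{lem:Lines}(a),(d), all lines in $U$ have the same next mirror $K_j$. Put $\Sigma:=\Sigma_{ij}$.

\emph{Step 1: Choice of a past and of a set of futures.} For $x\in T$ let $\lambda_k(x)$ be the value of $\lambda$ at the reflection from which $F^kx$ leaves. By Lemma \ref{lem:Lines}(b),(c) and the Borel--Cantelli lemma, $\inf_{k\geq1}k^2\lambda_k(x)>0$ almost everywhere on $T$. Fubini's theorem therefore provides $p\in\Sigma$, $\delta>0$ and a Borel set $V\subset\Sp$ with $\sigma(V)>0$ such that every line through $p$ with direction in $V$ belongs to $U\cap T$ and satisfies
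\begin{equation}\label{eq:Tempered}
\lambda_k\geq\delta k^{-2},\qquad k\geq1.
\end{equation}

By Lemma \ref{lem:Soft}(a) there is $y\in U\setminus T^-$. Its trajectory comes from infinity along a word $u$ of length $m\geq1$ whose last letter is $i$. Let $\gamma^y$ be the part of this trajectory from the point $a_0$ of the incoming ray with $|a_0|=3$ to the point where the line $y$ crosses $\Sigma$. The latter point is within $C\eps$ of $p$. Again by Lemma \ref{lem:Soft}(a), we can choose $a$ with $|a-a_0|\leq\eps\theta^m$ such that
\begin{equation}\label{eq:Typical}
\sigma(\{v:\refl(a,v)=\infty\})=0.
\end{equation}

\emph{Step 2: The joined chain.} Let $n\geq1$, $v\in V$ and $t\in[3,4]$, and let $x$ be the line through $p$ with direction $v$. Follow this ray from $p$ through $n$ reflections and then for a further distance $t$. We obtain a physical standard chain $\gamma$ with some word $w$ and endpoint $b$. Let $\zeta$ be a chain from $a$ to $b$ with word $uw$. Its edge between the two parts of the word has a line $\ell'$ and a direction $v'$, and it crosses $\Sigma$ at a point $p'$. This point divides $\zeta$ into standard chains $\zeta^-$ and $\zeta^+$ with words $u$ and $w$.

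Let $v^-$ be the last direction of a chain from $a$ to $p$ with word $u$. Comparing this chain with $\gamma^y$ by Lemma \ref{lem:Contraction} gives $|v^--v|\leq C\eps$. Comparing it with $\zeta^-$ by \eqref{eq:Ends} gives $\la p'-p,v'-v^-\ra\geq0$. Hence \eqref{eq:Coercive}, applied to $\zeta^+$ and $\gamma$, and Lemma \ref{lem:Lines}(d) yield
\[
c|p'-p|^2\leq\dist(\ell',x)^2\leq-C\la p'-p,v'-v\ra\leq C\la p'-p,v-v^-\ra\leq C\eps|p'-p|.
\]
So $|p'-p|\leq C\eps$.

Number the lines of $\zeta$ by $-m\leq k\leq n$, giving $\ell'$ the number $0$. Apply Lemma \ref{lem:Contraction} to $\gamma,\zeta^+$ and to $\gamma^y,\zeta^-$. It shows that line number $k$ is within $C_1\eps\theta^{|k|}$ of the corresponding line of $\gamma$ or $\gamma^y$. The same bound holds for the difference of the values of $\lambda$ at the reflection from which this line leaves. The constant $C_1\geq1$ does not depend on $L$. We fix $L:=10C_1$ and assume $C_1\eps<\tau$.

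By regularity and Lemma \ref{lem:Lines}(c), each value of $\lambda$ along $\zeta$ is at least half of the corresponding value along $\gamma$ or $\gamma^y$. In particular, $\zeta$ is proper. By Lemma \ref{lem:Lines}(a),(d), corresponding lines meet the same mirrors in the same order. Thus the light ray emitted from $a$ along $\zeta$ follows $\zeta$ for its first $m+n$ reflections.

\emph{Step 3: Comparison of measures.} Let $\zeta^*$ be the part of $\zeta$ which starts at the $m$-th reflection point. It has word $w$. By Lemma \ref{lem:Contraction} and \eqref{eq:Tempered}, the $k$-th reflection points of $\gamma$ and $\zeta^*$ are within $C\delta^{-1}k^2\theta^k$ of each other. Lemma \ref{lem:Distortion} therefore bounds $D(\zeta^*)/D(\gamma)$ in terms of $\delta$ and the forest. Applying the upper bound in Lemma \ref{lem:Cut}(b) $m$ times, we get $D(\zeta)\leq A\,D(\gamma)$, where $A$ may depend on $y$ and $\delta$ but not on $n$, $v$ or $t$.

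Partition $V$ according to the word $w$ of length $n$, and let $E_w$ be the corresponding sets of endpoints. By \eqref{eq:CV1} and \eqref{eq:CV2},
\[
\sigma(V)=\sum_w\int_{E_w}\frac{\dint b}{D_w(p,b)}\leq A\sum_w\int_{E_w}\frac{\dint b}{D_{uw}(a,b)}\leq6A\,\sigma(\{v:\refl(a,v)\geq m+n\}).
\]
In the last step we used that different words give disjoint sets of directions at $a$, because they are actual itineraries of light rays. Letting $n\to\infty$ contradicts \eqref{eq:Typical}.
\end{proof}

\subsection{The boundary of the trapped set}

We use the following facts from geometric measure theory, see \cite[Chapters 2 and 3]{AFP}. Let $\mathcal H$ be the Hausdorff measure of codimension one. The \emph{essential boundary} of a set consists of the points at which it has neither density $0$ nor density $1$. If the set has finite perimeter in an open domain, then its essential boundary in this domain is countably rectifiable and has finite $\mathcal H$-measure. If that measure is zero, the set is null or conull in each component of the domain. The approximate tangent space of a rectifiable set agrees with the tangent space of a $C^1$ hypersurface $\mathcal H$-almost everywhere on their intersection. Finally, the area formula holds for $C^1$ maps on rectifiable sets.

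\begin{proof}[Proof of Proposition \ref{prop:Null}]
Let $f$ be the indicator function of $T$. Apply Lemma \ref{lem:Join} to the regular points in the balls of radius $\eps/2$ centred at a countable dense subset of $M_i$. It follows that $f(x)=f(y)$ for almost all pairs of $\eps$-regular points of $M_i$ at distance less than $\eps/4$. By \eqref{eq:Irregular},
\[
\int_{M_i}\int_{M_i}\mathbf 1\{\dist(x,y)<\eps/4\}\,|f(x)-f(y)|\,\mu(\dint x)\,\mu(\dint y)\leq C\eps\cdot\eps^{2d-2}.
\]
Cover the closure of $M_i$ by finitely many bi-Lipschitz smooth charts. In each of them, the last bound shows that the mollifications of $f$ at scale $c\eps$ have gradients bounded in $L^1$, uniformly in $\eps$, on the sets where they are defined. So $T$ has finite perimeter in $M$. Its essential boundary $\Gamma$ satisfies $\mathcal H(\Gamma)<\infty$, and $\Gamma\subset T$ by Lemma \ref{lem:Soft}(b). We claim that $\mathcal H(\Gamma)=0$.

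At $\mathcal H$-almost every $x\in\Gamma$, the tangent space of $\Gamma$ is the kernel of $\omega(\,\cdot\,,\xi_x)$ for a unit tangent vector $\xi_x$, which we view as a Jacobi field. Let $\Gamma^\pm$ be the set of those $x$ whose trajectory has no tangential contact for $\pm t>0$ and for which $|\xi_x(t)|\to\infty$ as $t\to\pm\infty$.

Near $x\in\Gamma^+$, each $F^k$, $k\geq1$, is a $C^1$ diffeomorphism which preserves membership in $T$. Hence $F^k\Gamma^+\subset\Gamma$. A linear isomorphism $\Lambda$ multiplies the area in the kernel of a covector $\varphi$ by $|\det\Lambda|\,|\varphi\circ\Lambda^{-1}|/|\varphi|$. Since $F^k$ preserves $\omega$ and $\mu$, its Jacobian along $\Gamma$ at $x$ is therefore at least $c|\dint F^k(\xi_x)|\geq c|\xi_x(t_k)|$. By the area formula and the injectivity of $F^k$,
\[
c\int_{\Gamma^+}|\xi_x(t_k)|\,\mathcal H(\dint x)\leq\mathcal H(F^k\Gamma^+)\leq\mathcal H(\Gamma)<\infty.
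\]
Fatou's lemma gives $\mathcal H(\Gamma^+)=0$, and in the same way $\mathcal H(\Gamma^-)=0$. By Lemma \ref{lem:Jacobi}, this disposes of the points of $\Gamma$ without tangential contacts.

Suppose that the trajectory of $x\in T$ touches $K_j$ at time $s$ at a point with normal $\nu$. The line carrying this contact is $\Phi(x)$, where $\Phi$ is a finite composition of maps $R_i^{\pm1}$. The map $\Phi$ is $C^1$ near $x$, regardless of other contacts. The signed distance to $\partial K_j$ is $C^2$ near $\partial K_j$ and has a non-degenerate minimum along a tangent line. So $g:=h_j\circ\Phi$ is $C^1$ near $x$, with $g(x)=0$ and
\[
\dint g(J)=\la J(s),\nu\ra=\omega(J,J_s),
\]
where $J_s$ is the Jacobi field with $J_s(s)=0$ and $J_s'(s)=\nu$. Only countably many functions $g$ arise in this way.

If there are contacts at two times $s\neq s'$, then $J_s$ and $J_{s'}$ are linearly independent by Lemma \ref{lem:Jacobi}. Such points lie on countably many $C^1$ submanifolds of codimension two (compare \cite[Proposition 2.1]{NS}) and form an $\mathcal H$-null set. For $\mathcal H$-almost every $x\in\Gamma$ with exactly one contact, $\Gamma$ is tangent to $\{g=0\}$ at $x$, so that $\xi_x$ is a multiple of $J_s$. Then $|\xi_x|\to\infty$ in both time directions, and one of the two directions is free of contacts. Thus $x\in\Gamma^+\cup\Gamma^-$, and the claim is proved.

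Consequently $T$ is null or conull in each $M_i$. Let $\mathcal I$ be the set of those $i$ for which it is conull, and suppose $\mathcal I\neq\varnothing$. Let $q\in K_i$ be a point of $\bigcup_{j\in\mathcal I}K_j$ with maximal first coordinate. The ray leaving $K_i$ at $q$ in the normal direction misses all other $K_j$, $j\in\mathcal I$, and so do all rays in an open neighbourhood $W\subset M_i$ of it. Then $F$ maps the set $W\cap T$ of positive measure into the null set $T\cap\bigcup_{j\notin\mathcal I}M_j$. This is impossible, so $\mathcal I=\varnothing$.
\end{proof}

\section{Escape from a point source}\label{sec:Escape}

\subsection{A weighted count of itineraries}

For $n\geq0$ define
\[
Z_n:=\sum_{|w|=n}\sup\{1/D(\gamma):\gamma\text{ a physical standard chain with word }w\},
\]
with $\sup\varnothing=0$. We have $Z_0=\tau^{1-d}$. By Lemma \ref{lem:Cut}(b) and $\lambda_k\leq2$, there is a constant $C_0$ with
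\begin{equation}\label{eq:Submult}
Z_{m+n+1}\leq C_0Z_mZ_n,\qquad m,n\geq0.
\end{equation}
In particular, all $Z_n$ are finite. They control every source.

\begin{lemma}\label{lem:Source}
For every source $o$ and every $n\geq0$ we have $\sigma(\{v:\refl(o,v)\geq n+1\})\leq CZ_n$.
\end{lemma}
\begin{proof}
Let $V_w$ be the set of directions whose first $n+1$ reflections follow the word $w$. By \eqref{eq:CV1}, $\sigma(V_w)$ is the integral of $1/D(\gamma)$ over a subset of $B(5)$. Removing the first edge of $\gamma$ leaves a physical standard chain $\gamma^+$, and $D(\gamma)\geq D(\gamma^+)$ by Lemma \ref{lem:Cut}(a). Each word of length $n$ arises in this way from at most $N$ words $w$.
\end{proof}

\subsection{Chains without shallow reflections near the ends}

Put $\beta:=\theta^{\alpha/4}$, so that $\theta\leq\theta^\alpha=\beta^4$. For a word of length $n$ and $1\leq k\leq n$ write $k^*:=\min\{k-1,n-k\}$. Given $0<\delta\leq1$, we call a chain \emph{$\delta$-good} if
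\[
\lambda_k\geq\delta\beta^{k^*},\qquad1\leq k\leq n.
\]
Let $G_n(\delta)$ be defined like $Z_n$, with the supremum restricted to $\delta$-good chains. Note that a good chain may pass arbitrarily close to mirrors at which it is not reflected.

\begin{lemma}\label{lem:Good}
For every $0<\delta\leq1$ we have $G_n(\delta)\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $n\geq2$ and $m:=\lfloor n/2\rfloor$. For each word $w$ which contributes to $G_n(\delta)$, choose a $\delta$-good physical standard chain $\gamma_w$ for which $1/D(\gamma_w)$ is at least half of the supremum. Let $r\in(0,1)$ be small, depending on $\delta$ but not on $n$ or $w$. The \emph{tube} of $w$ consists of all standard chains $\gamma'$ with word $w$ whose endpoints $a',b'$ are within distance $r$ of those of $\gamma_w$. These chains need not be physical. Each of $a',b'$ ranges over a compact set of volume at least $cr^d$, because the admissible endpoints form the complement in $B(5)$ of an open convex subset of $B(2)$.

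By Lemma \ref{lem:Contraction}, the differences between $\gamma_w$ and $\gamma'$ satisfy
\begin{equation}\label{eq:Tube}
|\Delta\lambda_k|\leq Cr\theta^{k^*},\qquad|\Delta q_k|\leq Cr\delta^{-1}(\theta/\beta)^{k^*}\leq Cr\delta^{-1}\beta^{3k^*}.
\end{equation}
In the notation of Lemma \ref{lem:Distortion}, the first bound on $|\Delta q_k|$ gives $\eta_k^\alpha/\lambda_k^2\leq Cr^\alpha\delta^{-3}\beta^{k^*}$. So for small $r$ every chain in the tube is proper, with
\[
\lambda_k'\geq\lambda_k/2\qquad\text{and}\qquad D(\gamma')\leq2D(\gamma_w).
\]
Let $X_w\subset M$ be the compact set of all $(i_m,\ell_m')$, where $\gamma'$ runs through the tube. We establish three properties of these sets.

\emph{They are large.} The set of initial lines $\ell_0'$ has measure $\mu(X_w)$, since the maps $R_i$ preserve $\mu$. Integrate \eqref{eq:CV2} over $a'$, and use that a line meets $B(5)$ in a segment of length at most $10$. This gives
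\begin{equation}\label{eq:Large}
\frac{cr^{2d}}{D(\gamma_w)}\leq\iint\frac{\dint a'\,\dint b'}{D_w(a',b')}\leq60\,\mu(X_w).
\end{equation}

\emph{They are pairwise disjoint.} Suppose that $\gamma'$ and $\tilde\gamma'$ belong to the tubes of $w\neq\tilde w$ and give the same point of $M$. Then they also have the same line $\ell_{m-1}'$. We treat the case that the words differ at an index larger than $m$. The other case follows by reading the chains backwards.

Let $k+1>m$ be the first such index. The two chains share the vertex $q_k'$ and the line $\ell_k'$, and this line meets the two different mirrors $K_{i_{k+1}}$ and $\tilde K:=K_{\tilde i_{k+1}}$ after $q_k'$. Exchanging $w$ and $\tilde w$ if necessary, we may assume that it meets $\tilde K$ first. The edge $[q_k',q_{k+1}']$ of $\gamma'$ then contains the whole chord $\ell_k'\cap\tilde K$. Since $\tilde\gamma'$ is reflected at an end of this chord, Lemma \ref{lem:Lines}(c) shows that the chord contains a point whose distance from $\partial\tilde K$ is at least
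\[
c(\tilde\lambda_{k+1}')^2\geq c\delta^2\beta^{2k^*}.
\]
By \eqref{eq:Tube}, this point is within $Cr\delta^{-1}\beta^{3k^*}$ of the inner edge $[q_k,q_{k+1}]$ of $\gamma_w$. If $r$ is small compared with $\delta^3$, that edge meets the interior of $\tilde K$. This is impossible, as $\gamma_w$ is physical.

\emph{They concentrate near $T$.} The point $(i_m,\ell_m)$ of $\gamma_w$ belongs to $T_{m-1}$. By Lemma \ref{lem:Contraction}, $X_w$ is contained in the $C\theta^m$-neighbourhood $U_n$ of $T_{m-1}$ in $M$. By Lemma \ref{lem:Soft}(b), a point which belongs to infinitely many $U_n$ lies in $T$. Proposition \ref{prop:Null} and dominated convergence give $\mu(U_n)\to0$.

Summing \eqref{eq:Large} over $w$, we conclude that $G_n(\delta)\leq Cr^{-2d}\mu(U_n)\to0$.
\end{proof}

\subsection{The renewal inequality}

We can now show that the weighted count decays exponentially.

\begin{theorem}\label{thm:Pressure}
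The limit $\rho_0:=\lim_{n\to\infty}Z_n^{1/n}$ exists and satisfies $\rho_0<1$.
\end{theorem}
\begin{proof}
By \eqref{eq:Submult}, the sequence $(C_0Z_{n-1})_{n\geq1}$ is submultiplicative. Fekete's lemma shows that $\rho_0$ exists, that it is finite, and that $C_0Z_n\geq\rho_0^{n+1}$ for all $n$.

A physical standard chain which is not $\delta$-good has an index $k$ with $\lambda_k<\delta\beta^{k^*}$. Cutting it there, we obtain from Lemma \ref{lem:Cut}(b)
\[
\frac1{D(\gamma)}\leq\frac{C\delta\beta^{k^*}}{D(\gamma^-)D(\gamma^+)}.
\]
Summing over $k$ and over the words gives, with a constant $C_2$ independent of $\delta$,
\begin{equation}\label{eq:Renewal}
Z_n\leq G_n(\delta)+C_2\delta\sum_{0\leq j\leq(n-1)/2}\beta^jZ_jZ_{n-1-j},\qquad n\geq1.
\end{equation}

Suppose that $\rho_0\geq1$ and put $z_n:=\rho_0^{-n}Z_n$. Then $z_n\geq1/C_0$ for all $n$. Moreover $z_n^{1/n}\to1$, so that $s:=\sum_{j\geq0}\beta^jz_j$ is finite. Choose $\delta\in(0,1]$ with $C_2\delta s\leq1/2$. Dividing \eqref{eq:Renewal} by $\rho_0^n$ yields
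\[
z_n\leq G_n(\delta)+\frac12\max_{(n-1)/2\leq l<n}z_l.
\]
By Lemma \ref{lem:Good} and induction, the sequence $(z_n)$ is bounded. Taking the upper limit then gives $\limsup z_n\leq\frac12\limsup z_n$. Hence $z_n\to0$, which contradicts $z_n\geq1/C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Choose $\rho\in(\rho_0,1)$. Then $Z_n\leq C\rho^n$ by Theorem \ref{thm:Pressure}, and Lemma \ref{lem:Source} gives (b). Part (a) follows by letting $n\to\infty$.
\end{proof}

\begin{rema}\rm
For $N\geq2$ the decay in Theorem \ref{thm:Main}(b) cannot be faster than exponential. A shortest segment between two different mirrors meets no third one, so it carries a trajectory of period two near which $F$ is $C^1$. For a source on this segment, all rays within an angle $C^{-n}$ of it are reflected at least $n$ times. Our proof gives no explicit value for $\rho$, since Lemma \ref{lem:Good} comes without a rate.
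\end{rema}

\begin{rema}\rm
Neither disjointness nor convexity can be dropped. Three mutually tangent discs trap almost all light from a source which they enclose. For smooth non-convex mirrors there may be an open set of sources from which no light escapes, as in the example of Livshits, see \cite{Castle}. Convex mirrors whose curvature vanishes somewhere are not covered by our argument, which relies on \eqref{eq:Convex}.
\end{rema}

\end{document}
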